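\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{xspace}

\newcommand{\etal}{et~al.\xspace}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{A Tight Bound for Guarding Plane Graphs with Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A set of edges \emph{guards} a plane graph if its endpoints meet the boundary of every face. We prove that every plane graph with $n\geq 3$ vertices and at least one edge can be guarded by $\lfloor n/3\rfloor$ edges. This is optimal for every $n$. It improves the bounds $\frac{3n}{8}$ and $\frac n3+\frac\alpha9$ of Biniaz, Bose, Ooms, and Verdonschot, where $\alpha$ is the number of quadrilateral faces, and settles their open problem for general plane graphs. The proof rests on matching theory and does not use the four-color theorem.
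\end{abstract}

\section{Introduction}
\label{sec:introduction}

Chv\'atal's art gallery theorem~\cite{Chvatal} states that $\lfloor n/3\rfloor$ stationary guards can watch any simple polygon with $n$ vertices. Fisk~\cite{Fisk} derived it from a vertex coloring, and colorings have since been a standard tool for guarding problems. We consider the problem in which the rooms are the faces of a plane graph and each guard patrols one edge.

A \emph{plane graph} is a simple graph drawn in the plane without crossings. A set $\Gamma$ of edges \emph{covers} a vertex if that vertex is an endpoint of an edge of $\Gamma$, and it \emph{guards} a face if it covers a vertex on the boundary of that face. It is a \emph{guard set} if it guards all faces, the outer one included. The question is how large a smallest guard set of an $n$-vertex plane graph can be.

The answer is $\frac n4$ for maximal outerplanar graphs~\cite{ORourke} and $\frac n3$ for outerplanar graphs~\cite{BSTZ,Chvatal}. For triangulations, Everett and Rivera-Campo~\cite{ER} obtained the upper bound $\frac n3$, while a construction of Bose~\etal~\cite{BSTZ} requires $\frac{4n-8}{13}$ edges (see~\cite{JU} for the additive constant). Jungeblut and Ueckerdt~\cite{JU} proved that $\frac n3$ edges suffice for quadrangulations, and that $\frac{2n}{7}$ is the right bound for stacked triangulations up to an additive constant.

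For arbitrary plane graphs, disjoint triangles give the lower bound $\lfloor n/3\rfloor$. Everett and Rivera-Campo~\cite{ER} proved the upper bound $\frac{2n}{5}$. Bose, Kirkpatrick, and Li~\cite{BKL} proved the bound $\frac n3+\alpha$, where $\alpha$ counts the quadrilateral faces. The best previous bounds are $\frac{3n}{8}$ and $\frac n3+\frac\alpha9$, both due to Biniaz~\etal~\cite{BBOV}. They also reached $\frac n3$ when the quadrilateral faces are pairwise at distance at least three, and asked for the gap to be closed in general. We close it: $\lfloor n/3\rfloor$ edges always suffice (Theorem~\ref{thm:main}). Table~\ref{tab:bounds} lists the resulting bounds.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
Graph Type & Lower Bound & Upper Bound\\ \hline
Maximal outerplanar & $\frac n4$ \cite{ORourke} & $\frac n4$ \cite{ORourke}\\ \hline
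Outerplanar & $\frac n3$ \cite{BSTZ} & $\frac n3$ \cite{Chvatal}\\ \hline
Quadrangulation & $\frac{n-2}{4}$ \cite{JU} & $\frac n3$ \cite{JU}\\ \hline
Triangulation & $\frac{4n-8}{13}$ \cite{BSTZ} & $\frac n3$ \cite{ER}\\ \hline
Plane, previously & $\frac n3$ \cite{BSTZ} & $\min\{\frac{3n}{8},\frac n3+\frac\alpha9\}$ \cite{BBOV}\\ \hline
Plane & $\frac n3$ \cite{BSTZ} & $\frac n3$ [Theorem~\ref{thm:main}]\\ \hline
\end{tabular}
\caption{Bounds on the number of edge guards, with floors omitted.}
\label{tab:bounds}
\end{table}

Our starting point is the method of Bose, Kirkpatrick, and Li. They two-color the vertices so that every face contains both colors and a monochromatic edge. Any maximal matching of monochromatic edges is then a guard set, and the bound $\frac n3$ follows by averaging. Biniaz~\etal showed that such a coloring need not exist. We therefore allow faces on which the colors alternate, and guard them by choosing the matching with care; Biniaz~\etal did this greedily for distant quadrilaterals. Section~\ref{sec:reducing} excludes a few configurations from a smallest counterexample. Section~\ref{sec:coloring} constructs a coloring in which every edge of an alternating face has a monochromatic edge next to it. Section~\ref{sec:alternating} combines Euler's formula with the theorems of Hall and of Gallai and Edmonds to choose a matching among these monochromatic edges.

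\section{Reducing the Graph}
\label{sec:reducing}

Each face of a connected plane multigraph is bounded by a closed walk, whose length is the \emph{length} of the face. Every edge has two \emph{sides}, and each side occurs once in these walks. A \emph{corner} is the angle between two consecutive sides of a walk. In a simple graph of minimum degree at least $3$, we write $abc$ for the corner at $b$ between $ab$ and $bc$. A \emph{$3$-vertex} is a vertex of degree $3$. We use two standard facts. If a plane graph has a cycle, then so does the boundary of each of its faces. If a subgraph contains the boundary of a face $f$, then $f$ is also a face of that subgraph.

Let $\gamma(G)$ be the size of a smallest guard set of $G$ if $G$ has a cycle, and let $\gamma(G)=0$ if $G$ is a forest. We will prove that $\gamma(G)\leq |V(G)|/3$. Call $G$ \emph{critical} if it violates this inequality and no plane graph with fewer vertices does. Throughout this section $G$ is a critical graph with $n$ vertices. It has a cycle, so the two facts give the following.
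\begin{itemize}
\item[$(*)$] For every $X\subsetneq V(G)$, the faces of $G$ that have all their vertices in $X$ can be guarded by at most $\lfloor |X|/3\rfloor$ edges.
\end{itemize}
In particular, for $k\geq1$ it is impossible that $k$ edges guard all faces incident to a set of at least $3k$ vertices. This is the deletion principle of Biniaz~\etal~\cite{BBOV}, who also used the degree reductions in parts (a) and (b) below.

\begin{lemma}
\label{lem:degrees}
A critical graph $G$ has the following properties.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item It is connected and has minimum degree at least $3$.
\item No $3$-vertex lies on a triangle.
\item No two $3$-vertices are adjacent.
\item No two $3$-vertices have two common neighbors.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The boundary of any face of $G$ contains the whole boundary of a face of some component that has a cycle. Hence $\gamma(G)$ is at most the sum of $\gamma$ over the components, and so $G$ is connected. If $v$ has degree $1$, then a guard set of $G-v$ is also one of $G$. So all degrees are at least $2$. If $v$ has degree $2$, take a neighbor $u$ of $v$ and a neighbor $w\neq v$ of $u$. The edge $uw$ guards all faces incident to $\{u,v,w\}$, which is impossible.

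(b) Every face at a $3$-vertex contains at least one of any two given neighbors. So if a $3$-vertex $v$ lies on a triangle $uvw$, then $uw$ guards all faces incident to $\{u,v,w\}$.

(c) Let $u$ and $v$ be adjacent $3$-vertices, and let $a,u,v,y$ and $c,u,v,z$ be the portions of the boundary walks along the two sides of $uv$. Every face at $u$ or $v$ contains $a$ or $z$, and $a\neq z$ by (b). If $az$ is an edge, it guards all faces incident to $\{u,v,a,z\}$. Otherwise choose a neighbor $a'\neq u$ of $a$ and a neighbor $z'\notin\{v,a'\}$ of $z$. By (b), the six vertices $u,v,a,a',z,z'$ are distinct. The edges $aa'$ and $zz'$ guard all faces incident to them.

(d) Let $a$ and $c$ be common neighbors of the $3$-vertices $u$ and $v$. By (b) and (c), $a$ and $c$ are non-adjacent and have degree at least $4$. Choose a neighbor $a'\notin\{u,v\}$ of $a$ and a neighbor $c'\notin\{u,v,a'\}$ of $c$. Then $aa'$ and $cc'$ guard all faces incident to the six vertices $u,v,a,a',c,c'$.
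\end{proof}

The next two reductions cut $G$ along a short cycle and depend on the number of vertices on one side modulo $3$. In both we attach a small gadget that forces certain vertices to be covered, a device that Jungeblut and Ueckerdt~\cite{JU} used for stacked triangulations. We regard $G$ as drawn on the sphere, so that either side of a cycle may be called its inside.

\begin{lemma}
\label{lem:triangles}
In a critical graph, every triangle bounds a face.
\end{lemma}
\begin{proof}
Suppose that a triangle $T$ has vertices on both sides. Let $I$ be the set of vertices strictly inside $T$ and let $m=|I|$. Parts (a) and (b) of Lemma~\ref{lem:degrees} give $m\geq2$.

Suppose that $m\equiv0\pmod 3$. A smallest guard set of $G-I$ has at most $\frac{n-m}{3}$ edges. It guards the faces outside $T$, and it covers a vertex of $T$ because $T$ bounds a face of $G-I$. The unguarded faces of $G$ thus have their vertices in a set of size $m+2$. By $(*)$, another $\frac m3$ edges guard them, for a total of at most $\frac n3$.

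Suppose that $m\equiv1\pmod3$. Replace $I$ by a single vertex $w$ adjacent to all of $T$. The new graph is smaller than $G$, so it has a guard set with at most $\frac{n-m+1}{3}$ edges. We may assume that this set avoids $w$, since an edge $wz$ can be exchanged for an edge of $T$ at $z$. To guard the three faces at $w$, it must then cover two vertices of $T$. The faces of $G$ that it leaves unguarded have their vertices in a set of size $m+1$. By $(*)$, another $\frac{m-1}{3}$ edges guard them, again for a total of at most $\frac n3$.

By symmetry, the only remaining case is that $m$ and the number $m'$ of vertices strictly outside $T$ are both $2$ modulo $3$. Cover $T$ with two of its edges and apply $(*)$ to each side. This uses at most $2+\frac{m-2}{3}+\frac{m'-2}{3}=\frac{n-1}{3}$ edges.
\end{proof}

A \emph{pocket} is a $4$-cycle $abcx$ such that $a$ and $c$ have no edges on one side of the cycle, called its inside, and $b$ has no edges on the other side.

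\begin{lemma}
\label{lem:pocket}
A critical graph has no pocket.
\end{lemma}
\begin{proof}
Let $abcx$ be a pocket. Let $B$ consist of $b$ and the vertices strictly inside the cycle, and let $m=|B|$. Only one outside face contains $b$. We call it $q$; it also contains $a$ and $c$. Only one inside face contains $c$. We call it $f$; it also contains $b$ and $x$. Likewise, the only inside face at $a$ contains $x$. Consequently, every inside face that avoids $x$ has all its vertices in $B$.

Suppose first that $m\not\equiv0\pmod3$. The edge $ax$ guards $q$. Every face that it does not guard has all its vertices in $B$ or all its vertices in $V(G)\setminus(B\cup\{a,x\})$. By $(*)$,
\[
\gamma(G)\leq 1+\frac{m-1}{3}+\frac{n-m-2}{3}=\frac n3,
\]
a contradiction.

Now let $m\equiv0\pmod3$. The graph $G-B$ has minimum degree at least $2$, so it has a cycle, and hence a guard set $\Gamma$ with at most $\frac{n-m}{3}$ edges. This set guards all outside faces of $G$ except perhaps $q$. It also guards the face of $G-B$ that contains $q$, whose vertices are $x$ and the vertices of $q$ other than $b$. We complete $\Gamma$ to a guard set of $G$ with at most $\frac m3$ further edges, which is again a contradiction. Note that $m+2<n$.

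If $\Gamma$ does not cover $x$, then it guards $q$, and only the inside faces remain. The graph $G_1=G[B\cup\{a,x\}]$ has a cycle, since all its vertices except perhaps $x$ have degree at least $2$. So it has a guard set $\Gamma_1$ with at most $\lfloor\frac{m+2}{3}\rfloor=\frac m3$ edges. All inside faces other than $f$ are faces of $G_1$. The face of $G_1$ that contains $f$ has no vertices besides $a$ and vertices of $f$. The only edges of $G_1$ at $a$ are $ab$ and $ax$, and both guard $f$. Hence $\Gamma_1$ guards $f$ as well.

If $\Gamma$ covers $x$, then only $q$ and the inside faces with all their vertices in $B$ remain. Form $G_2$ from $G[B]$ by drawing a triangle through $b$ and two new vertices within $q$. This graph has $m+2$ vertices, so it has a guard set with at most $\frac m3$ edges. That set guards the new triangular face, so it covers $b$ or contains a new edge. Replace any new edges in it by $ab$. The resulting set of edges of $G$ covers $b$, so it guards $q$, and it guards the remaining inside faces because they are faces of $G_2$.
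\end{proof}

\section{Coloring the Graph}
\label{sec:coloring}

From now on a \emph{coloring} assigns one of two colors to each vertex, and need not be proper. An edge or a face is \emph{monochromatic} if all its vertices have the same color. An edge that is not monochromatic is \emph{bichromatic}. We first recall the averaging argument of Bose, Kirkpatrick, and Li, in the form in which we need it.

\begin{lemma}[after Bose~\etal~\cite{BKL}]
\label{lem:average}
Let $G$ be an $n$-vertex plane graph without isolated vertices, colored so that no face is monochromatic. If some matching $M$ of monochromatic edges is a guard set, then $G$ has a guard set with at most $\frac n3$ edges.
\end{lemma}
\begin{proof}
Let $V_1,V_2$ be the color classes and let $M_i$ be the part of $M$ within $V_i$. Add to $M_i$ one edge at every vertex of $V_i$ that $M_i$ does not cover. This gives a set of at most $|V_i|-|M_i|$ edges that covers $V_i$ and is therefore a guard set. These two guard sets and $M$ have total size at most $n$.
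\end{proof}

A bichromatic edge is \emph{supported on a side $s$} if the edge just before or just after $s$ in the boundary walk is monochromatic. It is \emph{supported} if this holds for at least one of its two sides. A coloring is \emph{good} if no face is monochromatic and every bichromatic edge is supported.

To find good colorings we use Sch\"onberger's strengthening of Petersen's theorem~\cite{Schonberger}: \emph{every edge of a bridgeless cubic multigraph belongs to a perfect matching}. The passage from a perfect matching in the dual to a coloring, in the last case of the proof, follows~\cite{BKL}.

\begin{lemma}
\label{lem:good}
Let $H$ be a connected loopless plane multigraph whose faces all have length at least $3$, and let $s$ be a side of an edge $e$. Then $H$ has a good coloring in which $e$ is monochromatic, and a good coloring in which $e$ is bichromatic and supported on $s$.
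\end{lemma}
\begin{proof}
We use induction on the number of edges, and fix one of the two requirements on $e$. If $H$ is a path on three vertices, we make one edge monochromatic and the other bichromatic. The latter is supported on both sides, so either requirement can be met. Assume that $H$ is not this path.

\smallskip\noindent\emph{Case 1: $H$ has parallel edges $e_1,e_2$.}
They divide the sphere into two discs $\Delta_1$ and $\Delta_2$, where $s$ faces a face in $\Delta_1$. Obtain $H_i$ by erasing everything in the interior of the other disc and merging $e_1$ and $e_2$ into one edge. The two sides of the merged edge stand for the sides of $e_1$ and $e_2$ that face $\Delta_i$. The boundary walks of $H_i$ are then exactly those of the faces of $H$ in $\Delta_i$, and the induction hypothesis applies to $H_i$.

Take a good coloring of $H_1$ that meets the requirement on $e$ and $s$. If the merged edge is monochromatic, take a good coloring of $H_2$ in which the merged edge is monochromatic too. Otherwise it is supported in $H_1$, say on the side that comes from $e_1$. In that case take a good coloring of $H_2$ in which the merged edge is bichromatic and supported on the side that comes from $e_2$. After exchanging the colors in $H_2$ if necessary, the two colorings agree on the ends of $e_1$ and $e_2$. Their union is the desired coloring of $H$.

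\smallskip\noindent\emph{Case 2: $H$ is simple, and contracting some edge $d\neq e$ leaves all faces with length at least $3$.}
The multigraph $H/d$ is loopless. Color it by induction and give both ends of $d$ the color of the contracted vertex. The boundary walks of $H$ arise from those of $H/d$ by inserting the monochromatic edge $d$. This creates no monochromatic face, and a bichromatic edge remains supported on each side on which it was supported before.

\smallskip\noindent\emph{Case 3: $H$ is simple, and there is no such edge $d$.}
Then each edge other than $e$ lies on a face of length $3$, or occurs twice on a face of length at most $4$. In a connected simple graph with no face of length $2$, the second possibility arises only for the path on three vertices. So every edge other than $e$ lies on a triangular face.

Since $H$ is not a single edge, we can write $e=ab$ so that the side $s$ forms a corner with an edge $e'=bc$, where $c\neq a$. We extend $H$ to a loopless multigraph $T$ whose faces all have length $3$, by repeatedly drawing an edge that cuts off a corner of a longer face. If the face at $s$ is longer than $3$, we begin by cutting off the corner between $e$ and $e'$. A corner that can be cut off without creating a loop always exists. Indeed, otherwise the boundary walk alternates between two vertices, so the face is a face of a multigraph on two vertices and has length $2$.

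The dual of $T$ is cubic and bridgeless. By Sch\"onberger's theorem, $T$ has a set $P$ of edges that contains exactly one edge of each face. We can choose $P$ to contain $e$, if $e$ is to be monochromatic, and to contain $e'$ otherwise. Deleting $P$ merges the faces of $T$ in pairs and leaves a connected plane multigraph whose faces all have length $4$. This multigraph is bipartite, and we color the vertices by its bipartition. In each face of $T$, the edge in $P$ is now monochromatic and the other two are bichromatic.

Every face of $H$ contains a face of $T$, so it is not monochromatic. Every bichromatic edge other than $e$ is supported in a triangular face of $H$. Finally, $e$ and $e'$ lie on a common face of $T$. So if $e'\in P$, then $e$ is bichromatic and supported on $s$.
\end{proof}

In a critical graph we can also control the vertices of degree $3$.

\begin{lemma}
\label{lem:critical-coloring}
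A critical graph $G$ has a good coloring in which every $3$-vertex is incident to at most one bichromatic edge.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:degrees}(c), the $3$-vertices are independent. For each $3$-vertex $v$, cut off each of its three corners by a new edge, and then delete $v$. The result is a connected loopless plane multigraph $H$, with one new triangular face for each deleted vertex.

A face of $G$ of length $\ell$ with $k$ corners at $3$-vertices becomes a face of length $\ell-k$. By Lemma~\ref{lem:degrees} we have $k=0$ if $\ell=3$, we have $k\leq1$ if $\ell=4$, and $k\leq\lfloor\ell/2\rfloor$ in general. Thus all faces of $H$ have length at least $3$, and $H$ has a good coloring by Lemma~\ref{lem:good}. Give each $3$-vertex the majority color of its neighbors.

No face of $G$ is monochromatic, since it contains the vertices of a face of $H$. Each $3$-vertex has at most one bichromatic edge, and that edge is supported by the other two. Any other bichromatic edge $e$ of $G$ belongs to $H$, where it forms a corner with a monochromatic edge $uw$, say at $u$. If $uw$ is not a new edge, this is also a corner of $G$. Otherwise $uw$ cut off a corner $uvw$ at a $3$-vertex $v$. Then $v$ has the common color of $u$ and $w$, so $e$ forms a corner in $G$ with the monochromatic edge $uv$.
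\end{proof}

\section{Alternating Faces}
\label{sec:alternating}

Fix a critical graph $G$ and a coloring as in Lemma~\ref{lem:critical-coloring}. Let $F$ be the spanning subgraph formed by the monochromatic edges. Since every triangle of $G$ bounds a face (Lemma~\ref{lem:triangles}) and no face is monochromatic, \emph{$F$ is triangle-free}. Our goal is a matching of $F$ that guards $G$.

A face is \emph{alternating} if all its edges are bichromatic. Such a face has even length, so its length is at least $4$. Let $e$ be an edge of an alternating face $Q$. It is supported, necessarily on the side away from $Q$, so the face on that side is not alternating. Fix one monochromatic edge $vx$ that forms a corner with $e$ in that face, where $v$ is the vertex of the corner. We call $v$ the \emph{foot} and $x$ the \emph{tip} of $e$.

\begin{lemma}
\label{lem:tips}
Consecutive edges of an alternating face have different tips.
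\end{lemma}
\begin{proof}
Let $abc$ be a corner of an alternating face $Q$, and suppose that $ab$ and $bc$ both have tip $x$. Both feet have the color of $x$, so either both are $b$, or they are $a$ and $c$.

In the first case $abc$, $abx$, and $cbx$ are all corners at $b$. Then $b$ is a $3$-vertex with two bichromatic edges, contrary to the choice of the coloring. In the second case $abcx$ is a $4$-cycle. The corner $abc$ lies on the same side of this cycle as $Q$, and the corners $bax$ and $bcx$ lie on the other side. So the cycle is a pocket, contrary to Lemma~\ref{lem:pocket}.
\end{proof}

Let $D$ be the set of vertices that are missed by at least one maximum matching of $F$. We need one part of the Gallai--Edmonds structure theorem~\cite[Section~3.2]{LP}: \emph{for every component $Z$ of $F[D]$ and every vertex $v$ of $Z$, the graph $Z-v$ has a perfect matching}. Call a component of $F[D]$ \emph{large} if it has more than one vertex.

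A large component $Z$ has no vertex of degree $1$, since deleting the neighbor of such a vertex would isolate it. As $Z$ is triangle-free, each of its end-blocks has at least four vertices. Either $Z$ is a single block or it has at least two end-blocks, so at least four vertices of $Z$ are not cut vertices of $Z$. Fix four such vertices and call them the \emph{ports} of $Z$. One port will be chosen as the \emph{root} of $Z$, and our matching will cover every other vertex of $Z$.

The roots are chosen from the outside in. The union of the large components is a plane graph, whose faces we call \emph{regions}. Every face of $G$ lies in one region. A large component that meets the boundary of a region $\rho$ is a \emph{child} of $\rho$ if $\rho$ lies in its outer face, and a \emph{parent} of $\rho$ otherwise. Each large component is a child of exactly one region, and each region has at most one parent.

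Consider a region $\rho$ whose parent, if there is one, already has a root. An alternating face $Q$ in $\rho$ is \emph{open} if
\begin{enumerate}[label=(O\arabic*),itemsep=0pt]
\item all vertices of $Q$ belong to $D$;
\item $Q$ has at most one vertex in each large component, and any such vertex is a port; and
\item any vertex of $Q$ in the parent of $\rho$ is its root.
\end{enumerate}
Each edge $e$ of an open face has a \emph{target}, defined as follows. If the tip of $e$ is not in $D$, the target is the tip itself. Otherwise the foot and the tip are adjacent in $F[D]$, and the target is the large component that contains them. This component is a child or the parent of $\rho$.

\begin{lemma}
\label{lem:count}
Let $\mathcal P$ be a set of $p\geq1$ open faces in $\rho$. Suppose that the targets of their edges include exactly $t$ vertices and $z$ children of $\rho$. Then these $t$ vertices lie in $\rho$, and $p\leq t+3z$.
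\end{lemma}
\begin{proof}
Place a node in each face $Q\in\mathcal P$ and join it, within $Q$ and without crossings, to the midpoint of every edge $e$ of $Q$. We extend each of these curves to the target of $e$. If the target is a component, we continue along $e$ to its foot. If the target is a vertex, we continue by a chord through the face $f$ on the other side of $e$. This chord runs alongside $e$, past the foot, and alongside the chosen monochromatic edge to the tip.

The chords can be drawn without crossings. To see this, view $f$ as a disc whose boundary is divided into corners and edge sides. Each chord has one end at the midpoint of a bichromatic edge and the other at a corner whose vertex is not in $D$. The boundary arc that it cuts off contains in its interior only one corner and one midpoint. That corner is at the foot, which is in $D$ by (O1), and that midpoint is on a monochromatic edge. Neither is an end of a chord, so no two chords have interleaving ends. Moreover, chords lie only in faces that are not alternating, so they avoid the initial parts of the curves.

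The curves meet the large components only at their endpoints. In particular, the $t$ target vertices lie in $\rho$. Now contract each large component to a single node, and keep only the curves and their endpoints. We obtain a bipartite plane multigraph with at least $4p$ edges and at most $p+t+z+1$ nodes, where the $1$ accounts for the parent of $\rho$. Around the node of $Q$, the edges appear in the order of the boundary walk of $Q$.

Call a corner $abc$ of a face $Q\in\mathcal P$ \emph{doubled} if $ab$ and $bc$ have the same target. By Lemma~\ref{lem:tips} this target is a large component $Z$. By (O2) the two feet coincide, so both are $b$, and $b$ is a port of $Z$. If $x$ and $x'$ are the two tips, then $bx,ba,bc,bx'$ are consecutive around $b$, with $bx$ and $bx'$ in $Z$. Thus $ba$ and $bc$ are the only edges of $G$ inside a certain corner of $Z$ at $b$, and this corner belongs to the face of $Z$ that contains $\rho$. Since $b$ is not a cut vertex of $Z$, it has at most one corner in each face of $Z$. So there is at most one doubled corner at $b$. Each child has four ports, and by (O3) only one port of the parent can occur. Hence there are at most $4z+1$ doubled corners.

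For each doubled corner, delete one of its two curves. An edge of $Q$ can take part in a doubled corner only at its foot, so these pairs of curves are disjoint. The node of $Q$ therefore keeps at least two edges, and any two that are consecutive around it lead to different nodes. It follows that in each component of the remaining bipartite multigraph, all faces have length at least $4$. Euler's formula gives
\[
4p-(4z+1)\leq 2(p+t+z+1)-4,
\]
that is, $2p\leq 2t+6z-1$.
\end{proof}

This inequality is the Hall condition that we need.

\begin{lemma}
\label{lem:matching}
Some matching of $F$ is a guard set of $G$.
\end{lemma}
\begin{proof}
We process the regions in increasing order of the number of large components that enclose them. When we reach a region $\rho$, its parent (if any) has a root, so the open faces in $\rho$ are defined. Apply Hall's theorem, with one copy of each target vertex and three copies of each child of $\rho$. By Lemma~\ref{lem:count}, we can assign every open face in $\rho$ to a target of one of its edges, in such a way that each vertex receives at most one face, each child receives at most three, and the parent receives none. Each face assigned to a child $Z$ contains exactly one vertex of $Z$. So one of the four ports of $Z$ lies on none of these faces, and we make it the root of $Z$.

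After all regions have been processed, consider the faces that were assigned to vertices. For each such face $Q$, assigned to $x_Q$, take an edge of $Q$ with tip $x_Q$ and let $v_Q$ be its foot. Then $v_Qx_Q$ is an edge of $F$, with $v_Q\in D$ and $x_Q\notin D$. The vertices $x_Q$ are pairwise distinct, because each lies in the same region as its face.

We build a matching $M_0$ of $F$ by treating each component $Z$ of $F[D]$ in turn. If $Z$ contains at least one vertex $v_Q$, we choose one such face $Q$ and take the edge $v_Qx_Q$ together with a perfect matching of $Z-v_Q$. This covers all of $Z$. If $Z$ contains no vertex $v_Q$ and is large, we take a perfect matching of $Z$ minus its root. Otherwise we take nothing. Thus $M_0$ covers every vertex $v_Q$, and every vertex of a large component except perhaps its root.

Enlarge $M_0$ along augmenting paths to a maximum matching $M$ of $F$. It covers all vertices that $M_0$ covers, and by the definition of $D$ it covers all vertices outside $D$. We check that $M$ guards every face $Q$ of $G$.
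\begin{itemize}[itemsep=0pt]
\item If $Q$ is not alternating, it has an edge of $F$. Since $M$ is maximal, it covers an end of this edge.
\item If $Q$ is alternating but not open, it has a vertex outside $D$ or a non-root vertex of a large component. This vertex is covered.
\item If $Q$ is open and assigned to a component, its vertex in that component is not the root, so it is covered.
\item If $Q$ is open and assigned to a vertex, then $v_Q$ is covered. \qedhere
\end{itemize}
\end{proof}

\begin{theorem}
\label{thm:main}
Every plane graph with $n\geq3$ vertices and at least one edge has a guard set with at most $\lfloor n/3\rfloor$ edges. For every $n\geq3$, some plane graph with $n$ vertices has no smaller guard set.
\end{theorem}
\begin{proof}
A forest has a single face, which any one edge guards. If a graph with a cycle violated the bound, there would be a critical graph $G$. By Lemmas~\ref{lem:critical-coloring} and~\ref{lem:matching}, $G$ has a coloring without monochromatic faces and a matching of monochromatic edges that is a guard set. Lemma~\ref{lem:average} then gives $\gamma(G)\leq|V(G)|/3$, a contradiction.

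For the lower bound, draw $\lfloor n/3\rfloor$ disjoint triangles side by side, and put the remaining vertices in the outer face as isolated vertices. No edge guards two of the bounded faces.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The worst-case number of edge guards for plane graphs with $n$ vertices is exactly $\lfloor n/3\rfloor$, however many quadrilateral faces are present. In a smallest counterexample, such faces need no monochromatic edge of their own: it is enough that each of their edges has one next to it, because planarity then lets a single matching reach them all.

Theorem~\ref{thm:main} does not narrow the gaps for triangulations, where the correct constant lies between $\frac4{13}$ and $\frac13$, or for quadrangulations, where it lies between $\frac14$ and $\frac13$. Both problems remain open. It would also be interesting to know whether a guard set with at most $\lfloor n/3\rfloor$ edges can be computed in linear time for every plane graph.

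\end{document}
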